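\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\n}[2]{\|#1\|_{#2}}
\newcommand{\lan}[1]{\langle #1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\br}{\mathbb R}
\newcommand{\bt}{\mathbb T}
\newcommand{\bz}{\mathbb Z}
\newcommand{\cl}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\med}{\textnormal{med}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title[A resolvent proof of stabilization for DGBO]{A resolvent proof of stabilization for the dispersion-generalized Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

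\begin{document}

\begin{abstract}
We give a short proof of the theorems of Flores, Oh and Smith on $L^2$ global well-posedness and small-data stabilization for the periodic dispersion-generalized Benjamin-Ono equation with localized damping. We invert the damped linear operator on the whole time axis, using the fact that at most one Fourier mode resonates with any given time frequency. The bilinear estimate is reduced to one pointwise inequality, and a single contraction then yields both theorems.
\end{abstract}
\maketitle

\section{Introduction}

The dispersion-generalized Benjamin-Ono (DGBO) equations
\[
\p_t u+D^\al\p_x u+u\p_x u=0,\qquad x\in\bt=\br/2\pi\bz,
\]
in which $D^\al$ has symbol $|k|^\al$, connect the Benjamin-Ono equation ($\al=1$) with the Korteweg-de Vries equation ($\al=2$). Bourgain \cite{B} solved KdV in $L^2(\bt)$ by iteration. For $\al<2$, Molinet, Saut and Tzvetkov \cite{MST} showed that iteration in Sobolev spaces fails on the line. Other methods give well-posedness in $L^2(\br)$ \cite{HIKK} and in $H^s(\bt)$ for $s\geq 1-\al/2$ \cite{MV}.

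Stabilization by a localized feedback was obtained for periodic KdV by Russell and Zhang \cite{RZ} and, for large data, by Laurent, Rosier and Zhang \cite{LRZ}. For Benjamin-Ono, Linares and Rosier \cite{LR} used a feedback containing one derivative, which Laurent, Linares and Rosier \cite{LLR} later removed. Flores, Oh and Smith \cite{FOS} treated the intermediate equations through the closed-loop problem
\begin{equation}\label{eq:main}
\p_t v+D^\al\p_x v+GD^\be Gv=\p_x(v^2),\qquad v|_{t=0}=v_0,
\end{equation}
for real-valued $v$. Here
\[
Gh=g\Big(h-\int_\bt gh\,dx\Big),\qquad g\in C^\infty(\bt),\quad g\geq0,\quad\int_\bt g\,dx=1,
\]
and the support of $g$ may be an arbitrarily short interval.

The proof in \cite{FOS} takes place in dissipation-normalized Bourgain spaces $Z^s$, which are close relatives of the spaces of Molinet and Ribaud \cite{MR}. It splits $GD^\be G$ into a Fourier multiplier and a remainder that is perturbative for short times. The linear estimates use $A_2$ weights, and the bilinear estimate uses a dyadic case analysis. Decay requires a separate argument based on Ingham's inequality, unique continuation and compactness. Vielma Leal and Pastor \cite{VP} extended this scheme to generalized Benjamin equations. We know of no other proof.

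We keep the spaces of \cite{FOS} and replace these steps by two observations.
\begin{enumerate}
\item For each $\tau\in\br$, at most one mode $k$ satisfies $|\tau+k|k|^\al|<|k|^\be/2$. The damping controls any single mode, and the dispersion controls all the others. This inverts the entire linear part of \eqref{eq:main} globally in time.
\item In a three-wave interaction with largest frequency $N$ and smallest frequency $n$, the product of the two largest Bourgain weights is $\gtrsim nN^{\al+\be}$. This gives the bilinear estimate with no case distinctions.
\end{enumerate}
The resulting constants do not depend on the length of the time interval, so the contraction that gives existence also gives decay.

The first observation is a weighted form of the Hautus test; see Liu \cite{Liu}, Burq and Zworski \cite{BZ}, Miller \cite{Mi}, and the wave packet criterion of Ramdani, Takahashi, Tenenbaum and Tucsnak \cite{RTTT}. The second uses the resonance bound and the convolution estimate of \cite[Section 5]{FOS}, both reproved below. The passage from square integrability in time to exponential decay is Datko's argument \cite{Da}. The proofs use only basic Fourier and Hilbert space analysis.

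We write $L^2_0$ for the mean-zero subspace of $L^2(\bt)$.

\begin{theorem}\label{th:gwp}
Let $\al\in(1,2]$ and $2-\al<\be\leq\al$. There is $b>\frac12$ such that, for every real $v_0\in L^2_0$ and every $T>0$, problem \eqref{eq:main} has a solution $v\in Z^b_T\hookrightarrow C([0,T];L^2_0)$. It is unique in $\bigcup_{s>1/2}Z^s_T$. The map $v_0\mapsto v\in C([0,T];L^2_0)$ is Lipschitz on bounded sets.
\end{theorem}

\textit{Remark:} This contains \cite[Theorem 1]{FOS}, which assumes $\be<\al$ and asserts uniform continuity on bounded sets. The bilinear estimate of \cite{FOS} is stated only for $\be\leq1$; ours covers the whole range.

\begin{theorem}\label{th:stab}
Let $\al\in(1,2]$ and $2-\al<\be\leq\al$. There are $\delta,\la,T_0>0$ such that, for real $v_0\in L^2_0$ with $\n{v_0}{L^2}<\delta$, the solution of \eqref{eq:main} satisfies
\begin{align*}
\n{v(t)}{L^2}&\leq e^{-\la t}\n{v_0}{L^2}&&\text{for }t\geq T_0,\\
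\n{v(t)}{L^2}&\leq 2e^{-\la t}\n{v_0}{L^2}&&\text{for }t\geq0.
\end{align*}
\end{theorem}

\textit{Remark:} In \cite[Theorem 2]{FOS} the first inequality is printed with no restriction on $t$, although the argument there establishes it at one large time and hence at its multiples. The unrestricted inequality is false whenever $g$ vanishes on an interval, as we show at the end of Section~\ref{sec:th2}. Thus either a waiting time or a prefactor is necessary. The corresponding theorem of \cite{VP} has a prefactor.

Section~\ref{sec:prelim} fixes notation and records the energy identity. Section~\ref{sec:bourgain} contains the two properties of $Z^s$ that we need. The linear problem is solved in Section~\ref{sec:lin}, and the nonlinearity is estimated in Section~\ref{sec:bilinear}. Sections~\ref{sec:th1} and~\ref{sec:th2} prove the two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
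Throughout, $\al$ and $\be$ are as in the theorems, and
\begin{equation}\label{eq:eps}
\ve=\frac{\al+\be-2}{4(\al+\be)+6}\in\Big(0,\frac14\Big),\qquad a=\frac12-\ve,\qquad b=\frac12+\ve.
\end{equation}
Constants implied by $\lesssim$ and $\sim$ depend only on $\al$, $\be$, $g$ and, where it appears, the index $s$. They never depend on a time interval.

Functions have mean zero in $x$ and are expanded as $u=\sum_{k\neq0}u_ke_k$, where $e_k=e^{ikx}$. We normalize the $L^2$ pairing and norm by
\[
\lan{u,w}=\frac1{2\pi}\int_\bt u\overline w\,dx,\qquad \|u\|^2=\lan{u,u}.
\]
The mutually dual spaces $V$ and $V'$ have norms $\|D^{\be/2}u\|$ and $\|D^{-\be/2}u\|$. We abbreviate $L^2(\br;V)$ to $L^2V$, and similarly for $V'$. The projection onto the modes $|k|\leq N$ is $\Pi_N$, and a hat denotes the unitary Fourier transform in $t$. Equations are understood in the sense of distributions.

\subsection{Functional space}
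Let $L_k=k|k|^\al$, so that $\cl=\p_t+D^\al\p_x$ has symbol $i(\tau+L_k)$. Set
\[
m=m_k(\tau)=|k|^\be+|\tau+L_k|,\qquad
\n{u}{Z^s}=
\begin{cases}
\n{m^s\wh u}{\ell^2_kL^2_\tau},&|s|\leq\frac12,\\[3pt]
\n{|k|^{\be(\frac12-s)}m^s\wh u}{\ell^2_kL^2_\tau},&s\geq\frac12.
\end{cases}
\]
These are the spaces of \cite{FOS}, with equivalent norms and with the sign of $\tau$ chosen to match $\cl$. The space $Z^s_T$ consists of the restrictions to $[0,T]$, with the quotient norm. Since $m\geq|k|^\be\geq1$, the norms increase with $s$, and
\begin{equation}\label{eq:Z1}
\n{u}{L^2V}\leq\n{u}{Z^{1/2}},\qquad \n{u}{Z^1}\sim\n{u}{L^2V}+\n{\cl u}{L^2V'}.
\end{equation}

\subsection{Equation set-up}
Put $A=GD^\be G$ and $P=\cl+A$, so that \eqref{eq:main} reads $Pv=\p_x(v^2)$. The operator $G$ is symmetric, preserves mean zero, and is bounded on $V$ because $g$ is smooth. Hence
\begin{equation}\label{eq:A}
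\lan{Au,u}=\n{Gu}{V}^2,\qquad \n{Au}{V'}\lesssim\n{Gu}{V}\lesssim\n{u}{V}.
\end{equation}
The only other fact we need about $G$ is that it controls each single mode.

\begin{claim}\label{cl:mode}
For all $k\neq0$, we have $\n{e_k}{V}\lesssim\n{Ge_k}{V}$.
\end{claim}

\begin{proof}
The $k$-th Fourier coefficient of $Ge_k$ is $(1-|\gamma_k|^2)/2\pi$, where $\gamma_k=\int_\bt ge_k\,dx$. Since $g$ is a probability density and $e_k$ is not constant on any interval, $|\gamma_k|<1$. Also $\gamma_k\to0$ as $|k|\to\infty$. So this coefficient is bounded below uniformly in $k\neq0$.
\end{proof}

\begin{lemma}\label{le:energy}
Let $J=[t_0,t_1]$, and let $v\in C(J;L^2_0)\cap L^2(J;V)$ solve $Pv=f$ in the interior of $J$, where each $f_k$ is continuous on $J$. Then
\[
\|v(t_1)\|^2-\|v(t_0)\|^2+2\int_J\n{Gv}{V}^2\,dt=2\lim_{N\to\infty}\re\int_J\lan{f,\Pi_Nv}\,dt.
\]
In particular, $\|v(t_1)\|\leq\|v(t_0)\|$ if $f=0$.
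\end{lemma}

\begin{proof}
By the equation each $v_k$ is $C^1$, and
\[
\frac{d}{dt}\|\Pi_Nv\|^2+2\re\lan{Av,\Pi_Nv}=2\re\lan{f,\Pi_Nv}.
\]
Integrate over $J$, and let $N\to\infty$ using \eqref{eq:A}.
\end{proof}

\section{Bourgain space estimates}\label{sec:bourgain}

\begin{proposition}\label{pro:embed}
If $s>\frac12$, then $\sum_k\n{u_k}{L^\infty_t}^2\lesssim\n{u}{Z^s}^2$, and $Z^s$ embeds into the bounded continuous functions from $\br$ to $L^2_0$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{eq:int}
\int_\br m_k(\tau)^{-2s}\,d\tau=\frac{2}{2s-1}\,|k|^{\be(1-2s)}.
\end{equation}
By Cauchy-Schwarz, $\sum_k\n{\wh u_k}{L^1_\tau}^2\lesssim\n{u}{Z^s}^2$, and both assertions follow.
\end{proof}

Sharp time cutoffs are admissible below the index $\frac12$. This is a classical phenomenon \cite[Chapter 1]{LM}, and we prove the version that we need.

\begin{proposition}\label{pro:cut}
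For $s>\frac12$ and every compact interval $J$,
\[
\n{\one_Ju}{Z^a}\lesssim\min(1,|J|)^{\ve}\,\n{u}{Z^s}.
\]
\end{proposition}

\begin{proof}
Fix $k$, and put $f(t)=e^{iL_kt}u_k(t)$, $F=\one_Jf$, $\ell=\min(|k|^{-\be},|J|)$ and
\[
M_k=\int_\br(|k|^\be+|\si|)\,|\wh f(\si)|^2\,d\si+\n{f}{L^\infty}^2.
\]
Proposition~\ref{pro:embed} gives $\sum_kM_k\lesssim\n{u}{Z^s}^2$. Clearly $\n{F}{L^2}^2\leq\ell M_k$. Moreover, $|e^{ih\si}-1|^2\leq2|h\si|$, and $\one_J(\cdot+h)-\one_J$ vanishes outside a set of measure $2|h|$. Thus
\[
\n{F(\cdot+h)-F}{L^2}^2\lesssim\n{f(\cdot+h)-f}{L^2}^2+|h|\,\n{f}{L^\infty}^2\lesssim|h|M_k.
\]
The left side is also at most $4\ell M_k$. By the difference formula for the $\dot H^a(\br)$ norm, and since $0<2a<1$,
\begin{align*}
\int_\br(|k|^\be+|\si|)^{2a}|\wh F|^2\,d\si
&\sim|k|^{2a\be}\n{F}{L^2}^2+\int_\br\frac{\n{F(\cdot+h)-F}{L^2}^2}{|h|^{1+2a}}\,dh\\
&\lesssim\ell^{1-2a}M_k+M_k\int_\br\frac{\min(|h|,\ell)}{|h|^{1+2a}}\,dh\lesssim\ell^{2\ve}M_k.
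\end{align*}
Now use $\ell\leq\min(1,|J|)$ and sum over $k$.
\end{proof}

\section{Estimate of the linear operator}\label{sec:lin}

The next proposition is the source of both the smoothing and the decay.

\begin{proposition}\label{pro:inv}
The operator $P:Z^1\to L^2V'$ is an isomorphism.
\end{proposition}

\begin{proof}
Boundedness follows from \eqref{eq:Z1} and \eqref{eq:A}. Consider the resonant set
\[
E=\{(k,\tau):|\tau+L_k|<|k|^\be/2\}.
\]
For each $\tau$ there is at most one $k$ with $(k,\tau)\in E$. Indeed, let $k\neq l$. By symmetry we may assume $k\geq|l|$, so that $l\leq k-1$ and
\[
L_k-L_l\geq k^{\al+1}-(k-1)^{\al+1}\geq k^\al\geq\tfrac12(|k|^\be+|l|^\be).
\]

Given $u\in Z^1$, write $u=u^1+u^2$ with $\wh{u^1}=\one_E\wh u$. By the definition of $E$,
\[
\n{u^2}{L^2V}\leq2\n{\cl u}{L^2V'}.
\]
For each $\tau$, the function $\wh{u^1}(\tau)$ is a multiple of a single $e_k$. Since $G$ commutes with the Fourier transform in $t$, Claim~\ref{cl:mode} and Plancherel's theorem give
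\[
\n{u^1}{L^2V}\lesssim\n{Gu^1}{L^2V}\lesssim\n{Gu}{L^2V}+\n{u^2}{L^2V}.
\]
With \eqref{eq:Z1}, this proves the observability inequality
\begin{equation}\label{eq:obs}
\n{u}{Z^1}\lesssim\n{Gu}{L^2V}+\n{\cl u}{L^2V'}.
\end{equation}

Now let $f=(A\pm\cl)u$, with either sign. Using \eqref{eq:A}, and the fact that $\cl$ has a purely imaginary symbol, we get
\begin{gather*}
\n{\cl u}{L^2V'}\lesssim\n{f}{L^2V'}+\n{Gu}{L^2V},\\
\n{Gu}{L^2V}^2=\re\int_\br\lan{f,u}\,dt\leq\n{f}{L^2V'}\n{u}{Z^1}.
\end{gather*}
Substituting in \eqref{eq:obs} gives $\n{u}{Z^1}\lesssim\n{f}{L^2V'}+\n{f}{L^2V'}^{1/2}\n{u}{Z^1}^{1/2}$, and therefore
\begin{equation}\label{eq:res}
\n{u}{Z^1}\lesssim\n{(A\pm\cl)u}{L^2V'}.
\end{equation}

Thus $P$ is injective with closed range. If $w\in L^2V$ annihilates the range, then $(A-\cl)w=0$. So $\cl w=Aw\in L^2V'$, whence $w\in Z^1$, and $w=0$ by \eqref{eq:res}.
\end{proof}

We now solve the Cauchy problem, with a bound that is global in time.

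\begin{proposition}\label{pro:cauchy}
There is a bounded linear map $S:L^2_0\times Z^{-a}\to Z^b$, taking real data to real functions, such that $v=S(v_0,f)$ satisfies
\[
Pv=f\quad\text{for }t>0,\qquad v(0)=v_0.
\]
Any $u\in C([0,T];L^2_0)\cap L^2(0,T;V)$ with $Pu=f$ on $(0,T)$ and $u(0)=v_0$ agrees with $v$ on $[0,T]$.
\end{proposition}

\begin{proof}
We first solve the problem with $D^\be$ in place of $A$. Define
\[
\wh\psi_k(\tau)=\frac{\wh f_k(\tau)}{|k|^\be+i(\tau+L_k)},\qquad
\chi(t)=e^{-tD^\al\p_x-|t|D^\be}\big(v_0-\psi(0)\big).
\]
The denominator has modulus comparable to $m$, and $b-1=-a$, so $\n{\psi}{Z^b}\lesssim\n{f}{Z^{-a}}$. Next, $\n{\chi}{L^2V}=\|v_0-\psi(0)\|$ and $\cl\chi=-\sgn(t)D^\be\chi$, so $\n{\chi}{Z^1}\lesssim\|v_0-\psi(0)\|$. By Proposition~\ref{pro:embed}, the function $\phi=\psi+\chi$ satisfies
\[
\n{\phi}{Z^b}\lesssim\|v_0\|+\n{f}{Z^{-a}},\qquad\phi(0)=v_0,\qquad(\cl+D^\be)\phi=f\quad\text{for }t>0.
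\]

Now correct $\phi$ by
\[
w=P^{-1}\big(\one_{t>0}(D^\be-A)\phi\big),\qquad\n{w}{Z^1}\lesssim\n{\phi}{L^2V}\leq\n{\phi}{Z^b},
\]
where we used Proposition~\ref{pro:inv} and \eqref{eq:A}. Then $v=\phi+w$ solves $Pv=f$ for $t>0$. For $t<0$ we have $Pw=0$, so $\|w(0)\|\leq\|w(t)\|$ by Lemma~\ref{le:energy}. As $\|w(t)\|$ is square integrable, $w(0)=0$. Hence $v(0)=v_0$.

Each step is linear and commutes with complex conjugation. The last assertion follows from Lemma~\ref{le:energy} applied to $u-v$.
\end{proof}

\section{Bilinear estimate}\label{sec:bilinear}

\begin{lemma}\label{le:bil}
For all $u,v\in Z^a$,
\[
\n{\p_x(uv)}{Z^{-a}}\lesssim\n{u}{Z^a}\n{v}{Z^a}.
\]
\end{lemma}

The lemma rests on the following pointwise inequality.

\begin{claim}\label{cl:point}
Let $k_1+k_2+k_3=0$ with all $k_j\neq0$, and let $\tau_1+\tau_2+\tau_3=0$. Put $m_j=m_{k_j}(\tau_j)$, $N=\max_j|k_j|$ and $n=\min_j|k_j|$. Then
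\[
\frac{N}{(m_1m_2m_3)^a}\lesssim\frac{1}{(n\min_jm_j)^b}.
\]
\end{claim}

\begin{proof}
Order the weights as $m_{\max}\geq m_{\med}\geq m_{\min}$. The frequency of largest modulus has sign opposite to the other two, whose moduli are $n\leq N/2$ and $N-n\geq N/2$. Hence
\[
3m_{\max}\geq\Big|\sum_jL_{k_j}\Big|=N^{\al+1}-(N-n)^{\al+1}-n^{\al+1}\geq nN^\al-n^{\al+1}\geq\tfrac12nN^\al.
\]
Two of the frequencies have modulus at least $N/2$, so $m_{\med}\geq(N/2)^\be$. Thus $m_{\max}m_{\med}\gtrsim nN^{\al+\be}$. The choice \eqref{eq:eps} means that $(\al+\be)(\frac12-2\ve)=1+3\ve$, and therefore
\[
(m_1m_2m_3)^a\geq(m_{\max}m_{\med})^{\frac12-2\ve}m_{\min}^b
\gtrsim n^{\frac12-2\ve}N^{1+3\ve}m_{\min}^b\geq N\,n^b\,m_{\min}^b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:bil}]
By duality and the symmetry $m_{-k}(-\tau)=m_k(\tau)$, it suffices to bound
\[
\sum_{k_1+k_2+k_3=0}\ \int_{\tau_1+\tau_2+\tau_3=0}\frac{|k_3|}{(m_1m_2m_3)^a}\prod_{l=1}^3U^l_{k_l}(\tau_l)
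\]
for nonnegative $U^1,U^2,U^3$ of norm one in $\ell^2_kL^2_\tau$. By Claim~\ref{cl:point}, the multiplier is $\lesssim\sum_{i,j}|k_i|^{-b}m_j^{-b}$. Fix $i$ and $j$. By \eqref{eq:int} and Cauchy-Schwarz, $\n{m_j^{-b}U^j_{k_j}}{L^1_\tau}\lesssim\n{U^j_{k_j}}{L^2_\tau}$. Young's inequality in $\tau$, and then in $k$, bounds the $(i,j)$ term by a constant times
\[
\sum_{k_1+k_2+k_3=0}|k_i|^{-b}\prod_{l=1}^3\n{U^l_{k_l}}{L^2_\tau}\leq\Big(\sum_{k\neq0}|k|^{-2b}\Big)^{1/2}<\infty.\qedhere
\]
\end{proof}

The same estimate shows that the nonlinearity does not contribute to the energy identity.

\begin{lemma}\label{le:mono}
If $v\in Z^b_T$ is a real solution of \eqref{eq:main}, then $\|v(t)\|$ is nonincreasing on $[0,T]$.
\end{lemma}

\begin{proof}
Let $J\subset[0,T]$ be a compact interval. Put $u=\one_Jv$, which lies in $Z^a$ by Proposition~\ref{pro:cut}, and $u^N=\Pi_Nu$. Since $u^N$ is real, $\lan{\p_x((u^N)^2),u^N}=0$. So Lemma~\ref{le:bil} gives
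\begin{align*}
\Big|\int_J\lan{\p_x(v^2),\Pi_Nv}\,dt\Big|
&=\Big|\int_\br\lan{\p_x\big((u-u^N)(u+u^N)\big),u^N}\,dt\Big|\\
&\lesssim\n{u-u^N}{Z^a}\n{u}{Z^a}^2\longrightarrow0
\end{align*}
as $N\to\infty$. Now apply Lemma~\ref{le:energy}.
\end{proof}

\section{Proof of Theorem~\ref{th:gwp}}\label{sec:th1}

\textit{Contraction.} For $T>0$ and real $v_0\in L^2_0$, define
\[
\Gamma_{v_0}(v)=S\big(v_0,\p_x(\one_{[0,T]}v^2)\big)
\]
on the real functions in $Z^b$. Let $\kappa=\min(1,T)^{2\ve}$. Propositions~\ref{pro:cut} and~\ref{pro:cauchy} and Lemma~\ref{le:bil} provide a constant $K$, \emph{independent of $T$}, such that
\[
\n{\Gamma_{v_0}(v)-\Gamma_{w_0}(w)}{Z^b}\leq K\|v_0-w_0\|+K\kappa\,\n{v+w}{Z^b}\n{v-w}{Z^b}.
\]
Also $\Gamma_0(0)=0$. Suppose that $\|v_0\|,\|w_0\|\leq r$, where
\begin{equation}\label{eq:small}
8K^2\kappa r\leq1.
\end{equation}
Then $\Gamma_{v_0}$ and $\Gamma_{w_0}$ map the closed ball of radius $2Kr$ about $0$ into itself, with Lipschitz constant at most $\frac12$. Their fixed points $v$ and $w$ solve \eqref{eq:main} on $[0,T]$, and
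\begin{equation}\label{eq:bound}
\n{v}{Z^b}\leq2K\|v_0\|,\qquad\n{v-w}{Z^b}\leq2K\|v_0-w_0\|.
\end{equation}

\textit{Uniqueness.} Let $v,w\in Z^s$, $s>\frac12$, solve \eqref{eq:main} on $[0,T]$ with the same data, and let $J=[0,h]$ with $h\leq T$. By Proposition~\ref{pro:cauchy}, $v-w$ agrees on $J$ with $S(0,\p_x(\one_J(v^2-w^2)))$. Proposition~\ref{pro:cut} and Lemma~\ref{le:bil} give
\[
\n{\one_J(v-w)}{Z^a}\lesssim h^{2\ve}\,\n{v+w}{Z^s}\,\n{\one_J(v-w)}{Z^a}<\infty.
\]
So $v=w$ on $J$ if $h$ is small in terms of $\n{v+w}{Z^s}$. The norms are invariant under time translation, so finitely many such steps cover $[0,T]$.

\textit{Global existence and continuity.} Given $r$ and $T$, divide $[0,T]$ into equal intervals $J_1,\dots,J_q$ whose length satisfies \eqref{eq:small}. Let $\|v_0\|\leq r$. By Lemma~\ref{le:mono} the bound $\|v(t)\|\leq r$ persists, so we can solve on these intervals in turn. We obtain a solution $v\in C([0,T];L^2_0)\cap L^2(0,T;V)$. By Proposition~\ref{pro:cut},
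\[
\one_{[0,T]}v=\sum_j\one_{J_j}v\in Z^a.
\]
Lemma~\ref{le:bil} and Proposition~\ref{pro:cauchy} now show that $v$ agrees on $[0,T]$ with $S(v_0,\p_x(\one_{[0,T]}v^2))\in Z^b$. Thus $v\in Z^b_T$.

Finally, apply \eqref{eq:bound} and Proposition~\ref{pro:embed} on each $J_j$. For $\|v_0\|,\|w_0\|\leq r$, this gives
\[
\sup_{0\leq t\leq T}\|v(t)-w(t)\|\leq C^q\|v_0-w_0\|,
\]
where $C$ depends only on $\al,\be,g$, and $q$ depends in addition only on $r$ and $T$. \qed

\section{Proof of Theorem~\ref{th:stab}}\label{sec:th2}

Let $\delta=1/(8K^2)$ and $\|v_0\|<\delta$. Then \eqref{eq:small} holds with $r=\delta$ for \emph{every} $T$. By Lemma~\ref{le:mono} and \eqref{eq:bound},
\[
T\|v(T)\|^2\leq\int_0^T\|v(t)\|^2\,dt\leq\n{v}{Z^b_T}^2\leq4K^2\|v_0\|^2.
\]
For $T_0=16K^2$ this gives $\|v(T_0)\|\leq\frac12\|v_0\|$. Iterating and using monotonicity, we obtain
\[
\|v(t)\|\leq2^{-\lfloor t/T_0\rfloor}\|v_0\|,\qquad t\geq0.
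\]
Since $\lfloor y\rfloor\geq y/2$ for $y\geq1$, and $\lfloor y\rfloor\geq y/2-1$ for $y\geq0$, both inequalities of the theorem hold with $\la=(\log2)/(2T_0)$. \qed

\medskip
\textit{Remark:} The first inequality of Theorem~\ref{th:stab} cannot hold for all $t\geq0$ if $g$ vanishes on an interval. Take a real, smooth, mean-zero $v_0\neq0$ supported in that interval, as small as desired. Then $Gv_0=0$. By the equation, $p(t)=\lan{v(t),v_0}$ is $C^1$ on $[0,\infty)$, and
\[
p'(0)=\lan{-D^\al\p_xv_0-Av_0+\p_x(v_0^2),v_0}=0.
\]
Hence $\|v(t)\|\geq p(t)/\|v_0\|=\|v_0\|+o(t)$ as $t\downarrow0$. For any $\la>0$, this exceeds $e^{-\la t}\|v_0\|$ when $t>0$ is small.

\begin{thebibliography}{99}

\bibitem{B} J.~Bourgain.
Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II. The KdV-equation.
{\em Geom. Funct. Anal.}, 3(3):209--262, 1993.

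\bibitem{BZ} N.~Burq and M.~Zworski.
Geometric control in the presence of a black box.
{\em J. Amer. Math. Soc.}, 17(2):443--471, 2004.

\bibitem{Da} R.~Datko.
Extending a theorem of A.~M.~Liapunov to Hilbert space.
{\em J. Math. Anal. Appl.}, 32:610--616, 1970.

\bibitem{FOS} C.~Flores, S.~Oh, and D.~L. Smith.
Stabilization of dispersion-generalized Benjamin-Ono.
arXiv:1709.10224, 2017.

\bibitem{HIKK} S.~Herr, A.~D. Ionescu, C.~E. Kenig, and H.~Koch.
A para-differential renormalization technique for nonlinear dispersive equations.
{\em Comm. Partial Differential Equations}, 35(10):1827--1875, 2010.

\bibitem{LLR} C.~Laurent, F.~Linares, and L.~Rosier.
Control and stabilization of the Benjamin-Ono equation in $L^2(\mathbb T)$.
{\em Arch. Ration. Mech. Anal.}, 218(3):1531--1575, 2015.

\bibitem{LRZ} C.~Laurent, L.~Rosier, and B.-Y. Zhang.
Control and stabilization of the Korteweg-de Vries equation on a periodic domain.
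{\em Comm. Partial Differential Equations}, 35(4):707--744, 2010.

\bibitem{LR} F.~Linares and L.~Rosier.
Control and stabilization of the Benjamin-Ono equation on a periodic domain.
{\em Trans. Amer. Math. Soc.}, 367(7):4595--4626, 2015.

\bibitem{LM} J.-L. Lions and E.~Magenes.
{\em Non-homogeneous boundary value problems and applications. Vol.~I}.
Springer, 1972.

\bibitem{Liu} K.~Liu.
Locally distributed control and damping for the conservative systems.
{\em SIAM J. Control Optim.}, 35(5):1574--1590, 1997.

\bibitem{Mi} L.~Miller.
Controllability cost of conservative systems: resolvent condition and transmutation.
{\em J. Funct. Anal.}, 218(2):425--444, 2005.

\bibitem{MR} L.~Molinet and F.~Ribaud.
On the low regularity of the Korteweg-de Vries-Burgers equation.
{\em Int. Math. Res. Not.}, (37):1979--2005, 2002.

\bibitem{MST} L.~Molinet, J.~C. Saut, and N.~Tzvetkov.
Ill-posedness issues for the Benjamin-Ono and related equations.
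{\em SIAM J. Math. Anal.}, 33(4):982--988, 2001.

\bibitem{MV} L.~Molinet and S.~Vento.
Improvement of the energy method for strongly nonresonant dispersive equations and applications.
{\em Anal. PDE}, 8(6):1455--1495, 2015.

\bibitem{RTTT} K.~Ramdani, T.~Takahashi, G.~Tenenbaum, and M.~Tucsnak.
A spectral approach for the exact observability of infinite-dimensional systems with skew-adjoint generator.
{\em J. Funct. Anal.}, 226(1):193--229, 2005.

\bibitem{RZ} D.~L. Russell and B.-Y. Zhang.
Exact controllability and stabilizability of the Korteweg-de Vries equation.
{\em Trans. Amer. Math. Soc.}, 348(9):3643--3672, 1996.

\bibitem{VP} F.~J. Vielma Leal and A.~Pastor.
Control and stabilization for the dispersion generalized Benjamin equation on the circle.
{\em ESAIM Control Optim. Calc. Var.}, 28:Paper No.~54, 2022.

\end{thebibliography}

\end{document}
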